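\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\nH}{\nabla_{\!H}}
\newcommand{\dH}{\operatorname{div}_H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}

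\title[3D primitive equations with Dirichlet boundary noise]{Global well-posedness for large data in the 3D primitive equations with Dirichlet boundary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional primitive equations in a periodic layer. On one wall, the horizontal velocity and the temperature are the time derivatives of fractional Brownian motions, regular in space, with Hurst parameters $H_v$ and $H_\theta$. We assume that
\[
H_v>\tfrac12,\qquad H_v+H_\theta>1,
\]
which allows the wall temperature to be white in time. We prove that there is almost surely a unique global solution, with no restriction on the size of the initial data or of the noise.

The solution is a locally Lipschitz function of the driving paths in H\"older norms, and both thresholds are optimal for this property, up to the endpoints. The main step is a duality estimate, which shows that the work of buoyancy is sublinear in the viscous dissipation although the temperature is singular at the wall.
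\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $\D=\T^2\times(0,1)$, with horizontal variable $x$ and depth $z$. For an arbitrary $T>0$, we consider the primitive equations with random data on the wall $z=0$:
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
\pt v+v\cdot\nH v+w\pz v+fv^\perp+\nH p-\Delta v&=0 &&\text{in }\D\times(0,T),\\
\pz p+\theta=0,\qquad \dH v+\pz w&=0&&\text{in }\D\times(0,T),\\
\pt\theta+v\cdot\nH\theta+w\pz\theta-\Delta\theta&=0&&\text{in }\D\times(0,T),\\
(v,w,\theta)|_{z=0}=(\dot B^v,0,\dot B^\theta),\qquad (v,w,\theta)|_{z=1}&=0,\\
(v,\theta)|_{t=0}&=(v_0,\theta_0).
\end{aligned}
\right.
\end{equation}
The unknowns are the horizontal velocity $v\in\mathbb R^2$, the vertical velocity $w$, the temperature $\theta$ and the pressure $p$. The constant $f\in\mathbb R$ is the Coriolis parameter. The processes $B^v$ and $B^\theta$ are fractional Brownian motions with values in $H^6(\T^2)$ and Hurst parameters $H_v,H_\theta\in(0,1)$.

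The mathematical theory of these equations goes back to Lions, Temam and Wang \cite{LTW}. Without noise they are globally well posed for large data, by the theorem of Cao and Titi \cite{CT}; see \cite{KZ,HK} for no-slip walls. We ask whether this remains true under Dirichlet boundary noise.

The obstacle is a boundary layer. Dirichlet noise with Hurst parameter $H$ produces a linear solution of size $z^{2H-2}$, and this profile is not square integrable when $H\le\frac34$. The layer is transported by $w$, which has one horizontal derivative less than $v$. Moreover, the temperature has neither finite energy nor bounded boundary values, so the two usual ways of controlling buoyancy are lost.

We prove that \eqref{eq:full} is nevertheless globally well posed, with probability one, whenever
\[
H_v>\tfrac12,\qquad H_v+H_\theta>1.
\]
The initial data and the noise may be arbitrarily large. In particular, the wall temperature can be white in time for every $H_v>\frac12$. If the wall is at rest, every $H_\theta\in(0,1)$ is allowed. The construction is pathwise, and we show that continuous dependence on the paths fails below either threshold.

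We now compare this with earlier work. The low regularity caused by Dirichlet noise was identified by Da Prato and Zabczyk \cite{DPZ}, and weighted spaces adapted to it were used by Al\`os and Bonaccorsi \cite{AB}. For fluids, most results concern the milder Neumann noise. Agresti and Luongo \cite{AL} treated it for the 2D Navier--Stokes equations. For the primitive equations, boundary noise was proposed as a subject of study in \cite{DGTZ}. Binz, Hieber, Hussein and Saal \cite{BHHS} constructed local solutions under a stochastic wind stress, and Z\"ochling \cite{Z} recently proved global well-posedness for a wind stress driven by finitely many Brownian motions. These are Neumann conditions, for which the layer is better by a full power of $z$.

The gap between the Neumann and the Dirichlet theory is emphasised by Agresti, Blessing and Luongo \cite{ABL}. They proved global well-posedness for the 2D Navier--Stokes equations with Dirichlet noise of Hurst parameter $H>\frac34$. In three dimensions, Del Sarto and Lenzi \cite{DL} solved the Boussinesq system with a white-in-time wall temperature, for small data and up to a stopping time. To our knowledge, no global well-posedness result for large data was available for a three-dimensional fluid model with Dirichlet noise of this kind. For \eqref{eq:full} we know of no local result either.

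Our starting point is the idea of \cite{DL}. There the boundary convolution is subtracted, and its transport by the flow is treated as a forcing of negative order. This forcing is estimated by duality, with the derivative moved onto a test function. In \cite{DL} the test function is produced by the Dirichlet Laplacian, and the resulting bound is closed by smallness. We take it instead from the adjoint of the full advection--diffusion equation, with the vertical velocity as source. This test function is bounded independently of the size of the flow. As a result, the work of buoyancy is sublinear in the dissipation, and no stopping time is needed.

Physically, \eqref{eq:full} describes a fluid layer in contact with a surface whose motion and temperature fluctuate rapidly, as in the stochastic Couette flow of \cite{ABL}. The two thresholds also have a physical meaning. Fast oscillations of a wall generate a mean flux of momentum or heat, an effect known as steady streaming \cite{Riley}; see \cite{VV} for randomly vibrating walls. Our counterexamples show that this flux becomes of order one exactly at the thresholds.

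Some cases are not covered. We do not treat the endpoints, and in particular a wall \emph{velocity} that is white in time. We also require more spatial regularity of the noise than \cite{ABL,DL}, and have not tried to minimise it.

\section{Preliminaries and main results}

This section fixes the notation, explains how the solution is decomposed, and states the results.

\subsection{Notations and functional setting}

We write $\|\cdot\|_r$ for the norm of $L^r(\D)$, $\|\cdot\|=\|\cdot\|_2$, and $\nabla=(\nH,\pz)$. We set
\[
\overline q=\int_0^1q\,dz,\qquad Iq(z)=\int_z^1q\,dy,\qquad w(u)=-\int_0^z\dH u\,dy,
\]
\[
U_u=(u,w(u)),\qquad N(u,q)=U_u\cdot\nabla q=\dv(U_uq).
\]
The pressure has the form $p=p_s(t,x)+I\theta$, so the equations in \eqref{eq:full} read
\begin{equation}\label{eq:PE}
\begin{gathered}
(\pt-\Delta)v+N(v,v)+fv^\perp+\nH I\theta+\nH p_s=0,\qquad \dH\overline v=0,\\
(\pt-\Delta)\theta+N(v,\theta)=0 .
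\end{gathered}
\end{equation}

Let $\mathcal H=\{u\in L^2(\D)^2:\dH\overline u=0\}$ and $\mathcal V=\mathcal H\cap H^1_0(\D)^2$. We denote by $\mathsf P$ the orthogonal projection onto $\mathcal H$. Its kernel consists of the horizontal gradients independent of $z$. We denote by $\mathsf Q$ the orthogonal projection of $L^2(\T^2)^2$ onto gradients.

The hydrostatic Stokes operator $A$ is the positive self-adjoint operator in $\mathcal H$ given by the form $\|\nabla u\|^2$ on $\mathcal V$. Its domain is $\mathcal V\cap H^2$. Indeed, if $-\Delta u+\nH p_s\in L^2$, horizontal difference quotients give $\nabla\nH u\in L^2$. Integrating the equation against a bump function of $z$ then gives $\nH p_s\in L^2$, and hence $\pz^2u\in L^2$. We use the spaces
\begin{gather*}
\E_t=H^1(0,t;\mathcal H)\cap L^2(0,t;D(A)),\qquad
\F_t=H^1(0,t;H^{-1})\cap L^2(0,t;H^1_0),\\
\Sp=H^1(0,T;L^2)\cap L^2(0,T;H^2).
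\end{gather*}
The norms of $\E_t$ and $\F_t$ include those of $C([0,t];\mathcal V)$ and $C([0,t];L^2)$, respectively. By maximal $L^2$-regularity \cite{LM}, the equation $u'+Au=F$ is uniquely solvable in $\E_t$ for $F\in L^2(0,t;\mathcal H)$ and $u(0)\in\mathcal V$. Likewise, $\zeta'-\Delta\zeta=F$ is uniquely solvable in $\F_t$ for $F\in L^2(0,t;H^{-1})$ and $\zeta(0)\in L^2$. The solution operators are bounded uniformly in $t\le T$.

Let $d(z)=\min\{z,1-z\}$, and let $z_*\in\{0,1\}$ be the wall nearest to $z$. Put $\M q=d^{-1}\big|\int_{z_*}^z|q|\,dy\big|$. The inequalities of Hardy and H\"older give
\begin{align}
\|d^{-\gamma}q\|&\lesssim\|q\|^{1-\gamma}\|\pz q\|^{\gamma}, &&q\in H^1_0,\quad 0\le\gamma\le1,\label{eq:H1}\\
\|d^{-\gamma}\M q\|_r&\lesssim\|d^{-\gamma}q\|_r,&&1<r<\infty,\quad \gamma\ge0.\label{eq:H2}
\end{align}
If $\dH\overline u=0$, then $w(u)$ can be computed from either wall. Therefore
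\begin{equation}\label{eq:w}
w(u)=-\dH\Psi_u,\quad \Psi_u:=\int_{z_*}^zu\,dy,\qquad |\Psi_u|\le d\,\M u,\qquad |w(u)|\lesssim d\,\M\nH u .
\end{equation}
Ladyzhenskaya's inequality on $\T^2$ and Minkowski's inequality yield
\begin{equation}\label{eq:Lad}
\|q\|_{L^4_xL^2_z}\lesssim\|q\|^{\frac12}\|q\|_{H^1}^{\frac12},\qquad
\|U_u\|_{L^4_xL^\infty_z}\lesssim[u]:=\|u\|_{H^1}^{\frac12}\|u\|_{H^2}^{\frac12},\qquad
\|N(u,q)\|\lesssim[u][q].
\end{equation}

The boundary layers are measured in spaces $X^m_\gamma$ and $Y^m_\gamma$, with norms
\[
\|F\|_{X^m_\gamma}=\operatorname*{ess\,sup}_{t,z}\,d(z)^\gamma\|F(t,\cdot,z)\|_{H^m(\T^2)},\qquad
\|F\|_{Y^m_\gamma}=\|F\|_{X^m_\gamma}+\|\pz F\|_{X^m_{\gamma+1}}.
\]
Finally, $\C^a$ is the space of scalar or vector paths $B\in C^a([0,T];H^6(\T^2))$ with $B(0)=0$. We call a path \emph{smooth} if it is $C^\infty$ in time and vanishes near $t=0$. By one-sided mollification, every element of $\C^a$ is a limit of smooth paths in $\C^{a'}$, for all $a'<a$.

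\subsection{Description of our approach}

We work with fixed paths $B=(B^v,B^\theta)\in\C^a\times\C^b$, where
\begin{equation}\label{eq:ab}
a,b\in(0,1),\qquad a>\tfrac12,\qquad a+b>1 .
\end{equation}
The formulas below do not involve $a$ or $b$. Hence we may lower $b$ and assume in the proofs that $b<\frac12$. We set
\[
\alpha=2-2a\in(0,1),\qquad\beta=2-2b\in(1,2),\qquad\text{so that }\alpha+\beta<2 .
\]

As in \cite{DPD,DL}, we write the solution as an explicit singular part plus a remainder. As in \cite{ABL}, the singular part contains several iterates. It is built from three linear operators, defined in Section \ref{sec:layer}. The operator $\K$ solves the heat equation with boundary value $\dot B$, the operator $\G$ solves it with a source, and $\Pi$ restores the constraint $\dH\overline q=0$ by means of a pressure. Define
\begin{equation}\label{eq:iterates}
\begin{aligned}
Z_0&=\Pi\K B^v,\qquad \Theta_0=\K B^\theta,\qquad Z_1=-\Pi\G N(Z_0,Z_0),\\
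Z_2&=-\Pi\G\big(N(Z_0,Z_1)+N(Z_1,Z_0)+fZ_0^\perp+\nH I\Theta_0\big),\\
V&=Z_0+Z_1+Z_2,\qquad\Theta_1=-\G N(V,\Theta_0),\qquad\Theta=\Theta_0+\Theta_1 .
\end{aligned}
\end{equation}
The errors made by $(V,\Theta)$ in \eqref{eq:PE} are $R_\theta=N(V,\Theta_1)$ and
\[
R_v=N(Z_0,Z_2)+N(Z_2,Z_0)+N(Z_1+Z_2,Z_1+Z_2)+f(Z_1+Z_2)^\perp+\nH I\Theta_1 .
\]
We call an \emph{$(\alpha,\beta)$-layer} any quadruple
\[
\Lambda=(V,\Theta,R_v,R_\theta)\in Y^3_\alpha\times Y^3_\beta\times X^2_0\times X^2_1\quad\text{with }\dH\overline V=0,
\]
and we denote its norm in this product by $\|\Lambda\|$.

\begin{proposition}\label{prop:layer}
Assume \eqref{eq:ab} and $b<\frac12$.
\begin{enumerate}[(i)]
\item The formulas above define an $(\alpha,\beta)$-layer. The map $B\mapsto\Lambda$ is Lipschitz on bounded subsets of $\C^a\times\C^b$, and $\Lambda|_{[0,t]}$ depends only on $B|_{[0,t]}$.
\item The pair $(V,\Theta)$ solves the two evolution equations in \eqref{eq:PE}, with right-hand sides $R_v$ and $R_\theta$, in the sense of distributions.
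\item If $B$ is smooth, then $V,\Theta\in\Sp$. They vanish at $t=0$ and at $z=1$, and $(V,\Theta)|_{z=0}=\dot B$.
\end{enumerate}
\end{proposition}

The remainder $(u,\zeta)=(v-V,\theta-\Theta)$ should then vanish on both walls and solve
\begin{equation}\label{eq:rem}
\left\{
\begin{aligned}
(\pt-\Delta)u+N(u,u)+Lu+\nH I\zeta+\nH p_s&=-R_v,\qquad\dH\overline u=0,\\
(\pt-\Delta)\zeta+N(V+u,\zeta)&=-N(u,\Theta)-R_\theta,\\
(u,\zeta)|_{t=0}&=(v_0,\theta_0),
\end{aligned}
\right.
\end{equation}
where $Lu=N(V,u)+N(u,V)+fu^\perp$.

\subsection{Main results}

The first result is deterministic and concerns an arbitrary layer.

\begin{theorem}\label{thm:rem}
Let $\alpha\in(0,1)$ and $\beta\in(1,2)$ satisfy $\alpha+\beta\le2$. For every $(\alpha,\beta)$-layer $\Lambda$ and every $(v_0,\theta_0)\in\mathcal V\times L^2(\D)$, problem \eqref{eq:rem} has a unique solution $(u,\zeta)\in\E_T\times\F_T$. The map $(\Lambda,v_0,\theta_0)\mapsto(u,\zeta)$ is bounded and Lipschitz on bounded sets.
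\end{theorem}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:full} driven by $B$ is a pair $(v,\theta)=(V+u,\Theta+\zeta)$, where $(V,\Theta)$ is given by \eqref{eq:iterates} and $(u,\zeta)\in\E_T\times\F_T$ solves \eqref{eq:rem}.
\end{definition}

For smooth $B$ there is also the usual notion of \emph{strong solution}. It is a pair $v\in\Sp$, $\theta\in H^1(0,T;H^{-1})\cap L^2(0,T;H^1)$ that solves \eqref{eq:PE} and attains the initial and boundary values as traces. Our main theorem shows that Definition \ref{def:sol} is the only continuous extension of this notion. We denote by $\mathcal X$ the space of pairs with $d^2(v,\theta)\in C([0,T];L^2(\D))$, with the corresponding norm.

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $T>0$ and assume \eqref{eq:ab}. For every $B\in\C^a\times\C^b$ and $(v_0,\theta_0)\in\mathcal V\times L^2(\D)$, problem \eqref{eq:full} has a unique solution on $[0,T]$. It has the following properties.
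\begin{enumerate}[(i)]
\item It solves \eqref{eq:PE} in the sense of distributions. If $B$ is smooth, it is the unique strong solution.
\item It belongs to $\mathcal X$, and the map $(B,v_0,\theta_0)\mapsto(v,\theta)\in\mathcal X$ is Lipschitz on bounded sets.
\item Its restriction to $[0,t]$ depends only on $(v_0,\theta_0)$ and $B|_{[0,t]}$.
\end{enumerate}
\end{theorem}

To apply this to noise, fix a complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_t,\mathbb P)$. For $i\in\{v,\theta\}$, let
\[
B^i(t)=\sum_{n\ge1}g^i_n\,\beta^i_n(t),\qquad\sum_{n\ge1}\|g^i_n\|_{H^6(\T^2)}^2<\infty,
\]
where $(\beta^i_n)_n$ are independent adapted fractional Brownian motions with Hurst parameter $H_i$. The two families may be correlated with each other.

\begin{corollary}\label{cor:stoch}
Let $H_v>\frac12$ and $H_v+H_\theta>1$, and let $(v_0,\theta_0)$ be $\mathcal F_0$-measurable with values in $\mathcal V\times L^2(\D)$. Almost surely, \eqref{eq:full} has a unique solution on every interval $[0,T]$. The process $d^2(v,\theta)$ is adapted and continuous in $L^2(\D)$. The strong solutions driven by one-sided mollifications of $B$ converge to $(v,\theta)$ in $\mathcal X$ almost surely.
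\end{corollary}

Lastly, neither threshold in \eqref{eq:ab} can be lowered.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $f=0$ and $(v_0,\theta_0)=0$. Let $a,b\in(0,1)$ satisfy $a<\frac12$ or $a+b<1$. Then there are smooth paths tending to zero in $\C^a\times\C^b$ whose strong solutions do not tend to zero in $\mathcal X$.
\end{theorem}

\subsection{Overview}
Section \ref{sec:layer} constructs the boundary layer. Section \ref{sec:temp} treats the temperature remainder for a given velocity and contains the duality estimate. Section \ref{sec:vel} derives the global bounds. Theorems \ref{thm:rem} and \ref{thm:main} and Corollary \ref{cor:stoch} are proved in Section \ref{sec:wp}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Boundary-layer problem}\label{sec:layer}

We first estimate the operators $\K$, $\G$ and $\Pi$, and then apply the estimates to \eqref{eq:iterates}.

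\subsection{Linear problems in weighted spaces}

Let $g(t,z,y)$ be the Dirichlet heat kernel of $(0,1)$. Let $k(t,z)=\partial_yg(t,z,0)\ge0$ be the Poisson kernel of the wall $z=0$, and put $\tilde k(t,z)=k(t,z)+k(t,1-z)$. The method of images gives, for $0<t\le T$,
\begin{equation}\label{eq:gauss}
|\pz^i\partial_y^jg(t,z,y)|\lesssim t^{-\frac{1+i+j}2}e^{-\frac{|z-y|^2}{8t}} .
\end{equation}
We also use the classical formulas
\begin{equation}\label{eq:green}
\begin{gathered}
\int_0^\infty g(t,z,y)\,dt=\min\{z,y\}(1-\max\{z,y\})\le\min\{d(z),d(y)\},\\
0\le\int_0^1g(t,z,y)\,dy=1-\int_0^t\tilde k(\tau,z)\,d\tau .
\end{gathered}
\end{equation}
With $K(\tau,z)=k(\tau,z)e^{\tau\Delta_H}$, define
\begin{align*}
\K B(t,z)&=K(t,z)B(t)+\int_0^t\partial_\tau K(\tau,z)\big(B(t-\tau)-B(t)\big)\,d\tau,\\
\G F(t,z)&=\int_0^t\!\int_0^1g(\tau,z,y)e^{\tau\Delta_H}F(t-\tau,y)\,dy\,d\tau .
\end{align*}
For smooth $B$, integration by parts gives $\K B=\int_0^tK(\tau,z)\dot B(t-\tau)\,d\tau$. This is the solution in $\Sp$ of the heat equation with zero initial datum and with boundary values $\dot B$ at $z=0$ and $0$ at $z=1$. Thus $\K B$ is a pathwise version of the boundary convolution of \cite{DPZ}. Similarly, $(\pt-\Delta)\G F=F$. If $F$ is square integrable, then $\G F\in\Sp$ has zero initial and boundary values.

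\begin{lemma}\label{lem:K}
For $c\in(0,1)$ and $j\in\{0,1\}$,
\[
\|\pz^j\K B(t,\cdot,z)\|_{H^6}\lesssim z^{2c-2-j}\|B\|_{\C^c}.
\]
Moreover, $(\pt-\Delta)\K B=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
We have $\partial_\tau k=\pz^2k$ and $\|\Delta_He^{\tau\Delta_H}\|_{\mathcal L(H^6)}\le\tau^{-1}$. By \eqref{eq:gauss},
\[
\|\pz^j\partial_\tau^iK(\tau,z)\|_{\mathcal L(H^6)}\lesssim\tau^{-1-i-\frac j2}e^{-\frac{z^2}{8\tau}},\qquad i,j\in\{0,1\}.
\]
The estimate follows, because
\[
t^{c-1-\frac j2}e^{-\frac{z^2}{8t}}+\int_0^\infty\tau^{c-2-\frac j2}e^{-\frac{z^2}{8\tau}}\,d\tau\lesssim z^{2c-2-j}.
\]
The equation is obtained by approximating $B$ with smooth paths.
\end{proof}

For a source $F$, set $F^*(z)=\operatorname*{ess\,sup}_t\|F(t,\cdot,z)\|_{H^m}$ and
\[
\|F\|_{m,*}=\operatorname*{ess\,sup}_z\,d(z)^2F^*(z)+\int_0^1d(z)F^*(z)\,dz .
\]
Note that $\|F\|_{m,*}\lesssim\|F\|_{X^m_\gamma}$ whenever $\gamma<2$.

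\begin{lemma}\label{lem:G}
We have $\|\G F\|_{Y^m_0}\lesssim\|F\|_{m,*}$. If $0\le\gamma<1$, then $\|\G F\|_{Y^m_{-1}}\lesssim\|F\|_{X^m_\gamma}$.
\end{lemma}

\begin{proof}
The bounds on $\G F$ itself follow from the first line of \eqref{eq:green}. For the derivative, observe that $\pz g$ vanishes at $y=0,1$. By \eqref{eq:gauss} and the mean value theorem,
\[
\int_0^T|\pz g(t,z,y)|\,dt\lesssim\int_0^\infty\min\Big\{1,\frac{d(y)}{\sqrt t}\Big\}e^{-\frac{|z-y|^2}{16t}}\frac{dt}t\lesssim\log\Big(1+\frac{d(y)}{|z-y|}\Big).
\]
We integrate this against $F^*(y)$. On the set $|y-z|<d(z)/2$, the numbers $d(y)$ and $d(z)$ are comparable, and the logarithm has integral $O(d(z))$. On the complement, the logarithm is at most $\min\{2d(y)/d(z),3\}$. Hence $\|\pz\G F(t,\cdot,z)\|_{H^m}$ is bounded by $Cd(z)^{-1}\|F\|_{m,*}$, and also by $C\|F\|_{X^m_\gamma}$ if $\gamma<1$.
\end{proof}

We turn to the constraint. For a field $h=h(t,x)$, put
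\[
\mathcal Jh(t,z)=h(t)-\int_0^t\tilde k(\tau,z)e^{\tau\Delta_H}h(t-\tau)\,d\tau .
\]
Then $\overline{\mathcal Jh}=(1-\mathcal T)h$, where $\mathcal T$ is a convolution in time whose kernel is $O(\tau^{-1/2})$ in $\mathcal L(H^m)$. The Neumann series of this Volterra operator converges on $L^r(0,T;H^m)$ for $r\in\{2,\infty\}$. We can therefore define
\[
\Pi q=q+\mathcal Jh,\qquad h=-(1-\mathcal T)^{-1}\mathsf Q\overline q .
\]

\begin{lemma}\label{lem:Pi}
Let $0\le\gamma<1$.
\begin{enumerate}[(i)]
\item We have $\|\Pi q-q\|_{Y^m_0}\lesssim\|q\|_{X^m_\gamma}$ and $\dH\overline{\Pi q}=0$. The distribution $(\pt-\Delta)(\Pi q-q)$ is a horizontal gradient independent of $z$.
\item We have $\|\Pi\G F\|_{Y^m_{-1}}\lesssim\|F\|_{X^m_\gamma}$.
\item If $q\in\Sp$ and $q(0)=0$, then $\Pi q-q$ belongs to $\Sp$ and has zero initial and boundary values.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\gamma<1$, both $\overline q$ and $h$ are bounded in $L^\infty(0,T;H^m)$ by $C\|q\|_{X^m_\gamma}$. The estimate follows from $\int_0^T\tilde k\,d\tau\le1$ and $\int_0^T|\pz\tilde k|\,d\tau\lesssim d^{-1}$. By construction, $\overline{\Pi q}=\overline q-\mathsf Q\overline q$. Finally, $(\pt-\Delta)\mathcal Jh=(\pt-\Delta_H)h$, and $\mathsf Qh=h$ because $\mathsf Q$ commutes with $\mathcal T$.

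(ii)--(iii) Write $\mathcal R\xi(t)=\int_0^te^{\tau\Delta_H}\xi(t-\tau)\,d\tau$ for $\xi=\xi(t,x)$. The second line of \eqref{eq:green} and Fubini's theorem give $\mathcal J\mathcal R\xi=\G\xi$. Since $\mathcal R$ commutes with $\mathcal T$ and $\mathsf Q$,
\begin{equation}\label{eq:PiG}
\overline q=\mathcal R\xi\quad\Longrightarrow\quad\Pi q-q=-\G(1-\mathcal T)^{-1}\mathsf Q\xi .
\end{equation}
In case (iii), this applies with $\xi=(\pt-\Delta_H)\overline q\in L^2(0,T;L^2)$. In case (ii), by \eqref{eq:green} and the symmetry of $g$, it applies to $q=\G F$ with
\[
\xi(t)=\overline F(t)-\int_0^t\!\int_0^1\tilde k(\tau,y)e^{\tau\Delta_H}F(t-\tau,y)\,dy\,d\tau,\qquad\|\xi(t)\|_{H^m}\le2\int_0^1F^*\,dy .
\]
We conclude by the second estimate of Lemma \ref{lem:G}.
\end{proof}

\subsection{The non-linear correctors}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
(i) Let $m\ge2$, $\gamma<1$ and $\dH\overline Z=0$. By \eqref{eq:w}, $\|w(Z)\|_{X^m_{\gamma-1}}\lesssim\|Z\|_{X^{m+1}_\gamma}$. As $H^m(\T^2)$ is an algebra,
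\begin{equation}\label{eq:prod}
\|N(Z,q)\|_{X^m_{\gamma+\gamma'}}\lesssim\|Z\|_{X^{m+1}_\gamma}\|q\|_{Y^{m+1}_{\gamma'}},\qquad\gamma'\in\mathbb R .
\end{equation}
We apply this and Lemmas \ref{lem:K}--\ref{lem:Pi} successively.

First, $Z_0\in Y^6_\alpha$ and $\Theta_0\in Y^6_\beta$. Since the bound in Lemma \ref{lem:K} is singular only at $z=0$, we also have $I\Theta_0\in X^6_{\beta-1}$. Next, $N(Z_0,Z_0)\in X^5_{2\alpha}$ with $2\alpha<2$, so $Z_1\in Y^5_0$. The source defining $Z_2$ lies in $X^4_\gamma$ with $\gamma=\max\{\alpha,\beta-1\}<1$. Hence $Z_2\in Y^4_{-1}$ and $V\in Y^4_\alpha$. Then
\begin{equation}\label{eq:Theta1}
\|\Theta_1\|_{Y^3_0}\lesssim\|N(V,\Theta_0)\|_{3,*}\lesssim\|N(V,\Theta_0)\|_{X^3_{\alpha+\beta}}<\infty.
\end{equation}
The second inequality in \eqref{eq:Theta1} is the only place where $\alpha+\beta<2$ is used. Finally, $N(Z_0,Z_2)$ and $N(Z_2,Z_0)$ lie in $X^3_{\alpha-1}\subset X^2_0$, the other terms of $R_v$ lie in $X^2_0$, and $R_\theta\in X^2_\alpha\subset X^2_1$.

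Each component of $\Lambda$ is a finite sum of bounded multilinear expressions in $B$, which involve only past values. This proves (i).

(ii) This follows by inserting \eqref{eq:iterates} into \eqref{eq:PE} and using Lemma \ref{lem:Pi}(i).

(iii) For smooth $B$, Lemma \ref{lem:Pi}(iii) shows that $Z_0,\Theta_0\in\Sp$, with the stated initial and boundary values. By \eqref{eq:Lad}, $N$ maps $\Sp\times\Sp$ into $L^2(0,T;L^2)$. Hence $Z_1$, $Z_2$ and $\Theta_1$ belong to $\Sp$ and have zero initial and boundary values.
\end{proof}

\section{Temperature problem}\label{sec:temp}

From now until the end of the proof of Theorem \ref{thm:rem}, the exponents $\alpha,\beta$ and the layer $\Lambda$ are as in that theorem. We set
\[
s=\beta-1\in(0,1-\alpha],\qquad\kappa=\max\{\alpha,s,\tfrac12\}<1 .
\]
Constants may depend on $T,f,\alpha,\beta$ and on an upper bound for $\|\Lambda\|+\|\nabla v_0\|+\|\theta_0\|$. By Sobolev embedding on $\T^2$, for $j\in\{0,1\}$,
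\begin{equation}\label{eq:pointwise}
\begin{gathered}
|\nH^jV|+d|\nH^j\pz V|\lesssim d^{-\alpha},\qquad|\nH^j\Theta|+d|\nH^j\pz\Theta|\lesssim d^{-\beta},\\
|w(V)|+|R_v|+d|R_\theta|\lesssim1 .
\end{gathered}
\end{equation}

\subsection{The transport terms}

By \eqref{eq:H1}, a function $F$ with $dF\in L^2$ belongs to $H^{-1}$, and $\|F\|_{H^{-1}}\lesssim\|dF\|$. In particular, $\|R_\theta\|_{H^{-1}}\lesssim1$. We also note that
\begin{equation}\label{eq:poinc}
\|\nabla u\|\lesssim\|\nabla\pz u\|,\qquad u\in D(A),
\end{equation}
because $\nH u$ vanishes on the walls and $\pz u$ has zero vertical mean.

\begin{lemma}\label{lem:transport}
For $u\in D(A)$ and $\zeta,\chi\in H^1_0$,
\begin{gather}
\|Lu\|+\|N(u,\Theta)\|_{H^{-1}}\lesssim\|\nabla u\|^{1-\kappa}\|\nabla\pz u\|^\kappa,\label{eq:Lu}\\
\|N(V,\zeta)\|_{H^{-1}}\lesssim\|\zeta\|^{1-\kappa}\|\nabla\zeta\|^\kappa,\qquad
\|N(u,\zeta)\|_{H^{-1}}\lesssim[u]\,\|\zeta\|^{\frac12}\|\nabla\zeta\|^{\frac12},\label{eq:Nz}\\
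\langle N(Z,\zeta),\chi\rangle=-\langle N(Z,\chi),\zeta\rangle,\qquad Z\in\{V,u\}.\label{eq:skew}
\end{gather}
For the terms containing $V$ or $\Theta$, the constants are proportional to $\|\Lambda\|$.
\end{lemma}

\begin{proof}
Let $F=|u|+|\nH u|+\M\nH u$. From \eqref{eq:w} and \eqref{eq:pointwise},
\[
|Lu|\lesssim d^{-\alpha}F+|\pz u|,\qquad d\,|N(u,\Theta)|\lesssim d^{-s}F .
\]
Now \eqref{eq:Lu} follows from \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:poinc}. Next, $\|N(Z,\zeta)\|_{H^{-1}}\le\|U_Z\zeta\|$. This gives \eqref{eq:Nz}, by \eqref{eq:H1} if $Z=V$ and by \eqref{eq:Lad} if $Z=u$. Since $\dv U_Z=0$, identity \eqref{eq:skew} holds for $\zeta,\chi\in C_c^\infty(\D)$, and it extends by density.
\end{proof}

\subsection{The work of buoyancy}

We need a weighted estimate for the heat equation. It involves only horizontal derivatives. These vanish on the walls, which is why exponents up to $1$ are allowed.

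\begin{lemma}\label{lem:tang}
Let $0\le\gamma\le1$ and $t\le T$. Let $\chi\in\F_t$ satisfy $(\pt-\Delta)\chi=\dv G+F$ and $\chi(0)=0$. Then, with norms in $L^2((0,t)\times\D)$,
\[
\|d^{-\gamma}\nH\chi\|_{L^2}\lesssim\|d^{-\gamma}G\|_{L^2}+\|d^{-\gamma}F\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Take horizontal Fourier coefficients at $n\in\mathbb Z^2\setminus\{0\}$, and put
\[
\lambda=|n|\ge1,\qquad\rho(z)=(z+4/\lambda)^{-2\gamma},\qquad e=|\pz\chi_n|^2+\lambda^2|\chi_n|^2 .
\]
Then $|\rho'|\le\lambda\rho/2$. We test the equation for $\chi_n$ with $\rho\chi_n$ and take real parts. The term containing $\rho'$ on the left is at most $\rho e/4$ in modulus. The integrand on the right is bounded by $C\rho(|G_n|+|F_n|)e^{1/2}$. Therefore
\[
\int_0^t\!\int_0^1\rho e\lesssim\int_0^t\!\int_0^1z^{-2\gamma}\big(|G_n|^2+|F_n|^2\big).
\]
For $z\ge1/\lambda$ we have $z^{-2\gamma}\le25\rho$. On the remaining interval, Hardy's inequality gives
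\[
\lambda^2\int_0^{1/\lambda}\frac{|\chi_n|^2}{z^{2\gamma}}\le\lambda^{2\gamma}\int_0^{1/\lambda}\frac{|\chi_n|^2}{z^2}\le4\lambda^{2\gamma}\int_0^{1/\lambda}|\pz\chi_n|^2\lesssim\int_0^1\rho e .
\]
Summing over $n$ proves the estimate with weight $z^{-\gamma}$. The same argument applies to the weight $(1-z)^{-\gamma}$.
\end{proof}

The next proposition is the main step of the paper. It uses the identity $N(v,z)=w(v)$, which also underlies the classical potential energy balance; see for instance \cite{PY}.

\begin{proposition}\label{prop:work}
Let $t\le T$ and $u\in\E_t$. Let $\zeta\in\F_t$ solve the temperature equation in \eqref{eq:rem}, with $\zeta(0)=\theta_0$. Then
\[
\Big|\int_0^t\!\int_\D w(u)\,\zeta\Big|\le C\Big(1+\int_0^t\|\nabla u\|^2\Big)^{\frac{2+\beta}4},
\]
where $C$ is independent of $u$ and $t$. The exponent is strictly less than one.
\end{proposition}

\begin{proof}
Put $\mathsf D=1+\int_0^t\|\nabla u\|^2$ and $v=V+u$. In this proof, $\|\cdot\|_{L^2}$ is the norm of $L^2((0,t)\times\D)$. By \eqref{eq:H1}--\eqref{eq:w},
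\begin{equation}\label{eq:Uu}
\|d^{-1}U_u\|_{L^2}+\|d^{-1}\M u\|_{L^2}\lesssim\mathsf D^{\frac12}.
\end{equation}

\textbf{Step 1.} The adjoint problem. Let $\chi\in\F_t$ solve the backward equation
\begin{equation}\label{eq:adj}
-\partial_r\chi-\Delta\chi-N(v,\chi)=w(u),\qquad\chi(t)=0 .
\end{equation}
Such a solution exists. Indeed, $[u]\in L^4(0,t)$, so by \eqref{eq:Nz} the transport term is a small perturbation of the heat operator on short time intervals, and finitely many of these cover $[0,t]$. Differentiating $\langle\zeta,\chi\rangle$ in time and using \eqref{eq:skew}, we find
\begin{equation}\label{eq:dual}
\int_0^t\!\int_\D w(u)\zeta=\langle\theta_0,\chi(0)\rangle-\int_0^t\langle N(u,\Theta)+R_\theta,\chi\rangle\,dr .
\end{equation}

\textbf{Step 2.} Maximum principle. Since $N(v,z)=w(V)+w(u)$, the function $\varphi=\chi+z$ satisfies
\[
-\partial_r\varphi-\Delta\varphi-N(v,\varphi)=-w(V).
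\]
It takes values in $[0,1]$ on the walls and at time $t$. Let $m(r)=(t-r)\sup|w(V)|$. We test with $(\varphi-1-m)_+$ and with $(\varphi+m)_-$, which belong to $L^2(0,t;H^1_0)$. The transport term vanishes by \eqref{eq:skew}, and we obtain $-m\le\varphi\le1+m$. Hence
\begin{equation}\label{eq:chiinf}
|\chi|\le1+T\sup|w(V)|\lesssim1,
\end{equation}
independently of $u$. Testing \eqref{eq:adj} with $\chi$ now gives $\|\nabla\chi\|_{L^2}^2\lesssim\|w(u)\|_{L^2}$. Thus
\begin{equation}\label{eq:chien}
\|d^{-1}\chi\|_{L^2}\lesssim\|\nabla\chi\|_{L^2}\lesssim\mathsf D^{\frac14}.
\end{equation}

\textbf{Step 3.} Weighted estimate. Write $\chi=\chi_1+\chi_2$, where $\chi_1,\chi_2\in\F_t$ vanish at time $t$ and solve
\[
(-\partial_r-\Delta)\chi_1=\dv(U_V\chi),\qquad(-\partial_r-\Delta)\chi_2=\dv(U_u\chi)+w(u).
\]
We apply Lemma \ref{lem:tang} with time reversed. For $\chi_1$ we take $\gamma=s$. Since $s+\alpha\le1$,
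\[
\|d^{-s}\nH\chi_1\|_{L^2}\lesssim\|d^{-s-\alpha}\chi\|_{L^2}\lesssim\mathsf D^{\frac14}.
\]
Together with \eqref{eq:chien}, this gives $\|\nH\chi_2\|_{L^2}\lesssim\mathsf D^{1/4}$. For $\chi_2$ we take $\gamma=1$. By \eqref{eq:Uu} and \eqref{eq:chiinf}, we get $\|d^{-1}\nH\chi_2\|_{L^2}\lesssim\mathsf D^{1/2}$. H\"older's inequality between the two bounds on $\chi_2$ yields
\begin{equation}\label{eq:chiw}
\|d^{-s}\nH\chi\|_{L^2}\lesssim\mathsf D^{\frac14}+\mathsf D^{\frac s2+\frac{1-s}4}\lesssim\mathsf D^{\frac\beta4}.
\end{equation}

\textbf{Step 4.} Conclusion. Using \eqref{eq:w}, we move the horizontal derivative contained in $w(u)$ onto the other factors:
\[
\langle N(u,\Theta),\chi\rangle=\int_\D\chi\,u\cdot\nH\Theta+\Psi_u\cdot\nH(\chi\,\pz\Theta).
\]
By \eqref{eq:pointwise}, the integrand is bounded by $Cd^{-1}(|u|+\M u)\,d^{-s}(|\chi|+|\nH\chi|)$. By \eqref{eq:Uu}, \eqref{eq:chien} and \eqref{eq:chiw}, its integral over space and time is at most $C\mathsf D^{\frac12+\frac\beta4}$. The other two terms in \eqref{eq:dual} are bounded by $C$ and $C\mathsf D^{1/4}$.
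\end{proof}

\section{Velocity problem}\label{sec:vel}

Proposition \ref{prop:work} closes the energy estimate. The higher estimates follow the scheme of \cite{CT}, in the form developed for no-slip walls in \cite{KZ,HK}. The $L^4$ estimate is carried out on the whole velocity, in the manner of \cite{CLT}. The additional task is to control the singular coefficients.

\begin{proposition}\label{prop:apriori}
Let $\tau\le T$, and let $(u,\zeta)\in\E_\tau\times\F_\tau$ solve \eqref{eq:rem}. Then
\[
\sup_{[0,\tau]}\big(\|\nabla u\|^2+\|\zeta\|^2\big)+\int_0^\tau\big(\|u\|_{H^2}^2+\|\nabla\zeta\|^2\big)\le C,
\]
with $C$ independent of $\tau$.
\end{proposition}

\begin{proof}
We abbreviate
\[
e_0=\|\nabla u\|,\quad e_1=\|\nabla\pz u\|,\quad E=\|u\|_4^4,\quad J=\big\||u||\nabla u|\big\|,\quad\ell=1+e_0^{1-\kappa}e_1^\kappa .
\]
By \eqref{eq:skew}, applied to $|u|$ and to $|u|^2$, the term $N(V+u,u)$ is orthogonal to $u$ and to $|u|^2u$. So is the Coriolis term.

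\textbf{Step 1.} Energy. We test the velocity equation with $u$. By \eqref{eq:H1}--\eqref{eq:w} and \eqref{eq:pointwise},
\[
\Big|\int_\D N(u,V)\cdot u\Big|\lesssim\big\||u|+\M\nH u\big\|\,\|d^{-\alpha}u\|\lesssim e_0^{1+\alpha}\|u\|^{1-\alpha}.
\]
Two integrations by parts give $\int_\D\nH I\zeta\cdot u=\int_\D w(u)\zeta$. Young's inequality and Proposition \ref{prop:work} imply, for $t\le\tau$,
\[
\|u(t)\|^2+\int_0^te_0^2\le C+C\int_0^t\|u\|^2+C\Big(1+\int_0^te_0^2\Big)^{\frac{2+\beta}4}.
\]
Since $\beta<2$, the last term can be absorbed. By Gronwall's lemma,
\begin{equation}\label{eq:energy}
\sup_{[0,\tau]}\|u\|^2+\int_0^\tau e_0^2\le C .
\end{equation}

\textbf{Step 2.} Pressure. We average the velocity equation in $z$ and apply $\mathsf Q$. Since $\mathsf Q\overline u=0$, we can write $p_s=p_1+p_2$, where $p_1$ has mean zero and
\[
\nH p_1=-\mathsf Q\dH\overline{u\otimes u},\qquad
\nH p_2=\mathsf Q\Big(\pz u\big|_{z=0}^{z=1}-\overline{Lu+\nH I\zeta+R_v}\Big).
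\]
The trace inequality and \eqref{eq:poinc} give $\|\pz u\|_{L^2(\partial\D)}\lesssim e_0^{1/2}e_1^{1/2}\lesssim\ell$. With \eqref{eq:Lu}, we obtain
\begin{equation}\label{eq:p}
\|\nH p_1\|\lesssim J,\qquad\|\nH p_2\|\lesssim\ell+\|\nabla\zeta\| .
\end{equation}
On $\T^2$, the Riesz transforms are bounded in $L^4$, and $W^{1,4/3}\subset L^4$, $W^{1,1}\subset L^2$. Hence, by H\"older's inequality,
\begin{equation}\label{eq:avg}
\|p_1\|_4\lesssim\big\|\overline{|u|^2}\big\|_4\lesssim E^{\frac14}e_0,\qquad\big\|\overline{|u|^3}\big\|\lesssim E^{\frac12}e_0 .
\end{equation}

\textbf{Step 3.} The $L^4$ estimate. Testing with $|u|^2u$ gives
\[
\tfrac14E'+J^2\le-\int_\D\big(N(u,V)+\nH p_1+\nH p_2+\nH I\zeta+R_v\big)\cdot|u|^2u .
\]
In the first term we write $w(u)=-\dH\Psi_u$ and integrate by parts in $x$. We then use \eqref{eq:H2} with $r=4$, and \eqref{eq:H1} for the function $|u|^2$:
\begin{align*}
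\Big|\int_\D N(u,V)\cdot|u|^2u\Big|&\lesssim\int_\D d^{-\alpha}(|u|+\M u)\,|u|\,\big(|u|^2+|u||\nH u|\big)\\
&\lesssim\|d^{-\alpha/2}u\|_4^2\,(E^{\frac12}+J)\lesssim E^{\frac{1-\alpha}2}J^\alpha(E^{\frac12}+J).
\end{align*}
After an integration by parts, the second term is bounded by $C\|p_1\|_4E^{1/4}J\lesssim e_0E^{1/2}J$. For the third and fourth terms, note that $|\nH p_2+\nH I\zeta|\le|\nH p_2|+\overline{|\nH\zeta|}$, and the right-hand side does not depend on $z$. By \eqref{eq:p} and \eqref{eq:avg}, they contribute at most $C(\ell+\|\nabla\zeta\|)E^{1/2}e_0$. The last term is bounded by $CE^{3/4}$. Since $\alpha<1$, Young's inequality yields
\begin{equation}\label{eq:L4}
E'+J^2\le C(1+e_0^2)E+C\big(\ell^2+\|\nabla\zeta\|^2\big).
\end{equation}

\textbf{Step 4.} The vertical derivative. We test with $-\pz^2u$. For smooth $u\in D(A)$, the function $N(u,u)$ vanishes on the walls, and
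\[
\int_\D N(u,u)\cdot\pz^2u=-\int_\D\big(\pz u\cdot\nH u-(\dH u)\,\pz u\big)\cdot\pz u .
\]
Moving $\nH$ off $u$ shows that this is bounded by $C\int_\D|u||\pz u||\nH\pz u|\le CJe_1$. The bound extends to $D(A)$ by density. The other terms are estimated by the Cauchy--Schwarz inequality, \eqref{eq:Lu} and \eqref{eq:p}. We get
\begin{equation}\label{eq:dz}
\frac d{dt}\|\pz u\|^2+e_1^2\le C\big(J^2+\ell^2+\|\nabla\zeta\|^2\big).
\end{equation}
Testing the temperature equation with $\zeta$, and using \eqref{eq:Lu} and \eqref{eq:skew}, gives
\begin{equation}\label{eq:zeta}
\frac d{dt}\|\zeta\|^2+\|\nabla\zeta\|^2\le C\ell^2 .
\end{equation}
Let $\mathcal E=\|\pz u\|^2+K_1E+K_2\|\zeta\|^2$, where first $K_1$ and then $K_2$ are chosen large. By \eqref{eq:L4}--\eqref{eq:zeta} and $\kappa<1$,
\[
\mathcal E'+e_1^2+J^2+\|\nabla\zeta\|^2\le C(1+e_0^2)\mathcal E+C\ell^2\le C(1+e_0^2)(1+\mathcal E)+\tfrac12e_1^2 .
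\]
Gronwall's lemma and \eqref{eq:energy} give
\begin{equation}\label{eq:second}
\sup_{[0,\tau]}\mathcal E+\int_0^\tau\big(e_1^2+J^2+\ell^2+\|\nabla\zeta\|^2\big)\le C .
\end{equation}

\textbf{Step 5.} The full gradient. We have $\|u\cdot\nH u\|\le J$, and \eqref{eq:Lad} gives
\[
\|w(u)\pz u\|^2\lesssim e_0\,\|Au\|\,\|\pz u\|\,e_1 .
\]
Testing with $Au$ therefore leads to
\[
\frac d{dt}e_0^2+\|Au\|^2\le C\|\pz u\|^2e_1^2\,e_0^2+C\big(J^2+\ell^2+\|\nabla\zeta\|^2\big).
\]
The proposition follows from \eqref{eq:second} and Gronwall's lemma.
\end{proof}

\section{Well-posedness for the coupled system with boundary noise}\label{sec:wp}

We now combine the global bounds with a local fixed point argument.

\begin{proof}[Proof of Theorem \ref{thm:rem}]
For $y=(u,\zeta)$, set
\[
|y|_0=\|u\|+\|\zeta\|_{H^{-1}},\qquad|y|_{\frac12}=\|\nabla u\|+\|\zeta\|,\qquad|y|_1=\|u\|_{H^2}+\|\nabla\zeta\|,
\]
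and $\{y\}=|y|_{1/2}^{1/2}|y|_1^{1/2}$. Problem \eqref{eq:rem} is equivalent to
\[
y'+\mathbf Ay=-\mathbf B(y,y)-\mathbf Ly-\mathbf R,\qquad y(0)=(v_0,\theta_0),
\]
where
\begin{align*}
\mathbf Ay&=(Au+\mathsf P\nH I\zeta,\,-\Delta\zeta),&\mathbf B(y,\tilde y)&=(\mathsf PN(u,\tilde u),\,N(u,\tilde\zeta)),\\
\mathbf Ly&=(\mathsf PLu,\,N(V,\zeta)+N(u,\Theta)),&\mathbf R&=(\mathsf PR_v,\,R_\theta).
\end{align*}
The operator $\mathbf A$ is triangular. Solving first for $\zeta$, we see that it has maximal regularity in $\E_t\times\F_t$, uniformly in $t\le T$. By \eqref{eq:Lad} and Lemma \ref{lem:transport},
\begin{equation}\label{eq:abstract}
|\mathbf B(y,\tilde y)|_0\lesssim\{y\}\{\tilde y\},\qquad|\mathbf Ly|_0\lesssim|y|_{\frac12}^{1-\kappa}|y|_1^\kappa,\qquad|\mathbf R|_0\lesssim1 .
\end{equation}

\textbf{Step 1.} Local existence. Let $y_*$ solve $y_*'+\mathbf Ay_*=-\mathbf R$ with the given initial datum. Put
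\[
\epsilon(\tau)=\|\{y_*\}\|_{L^4(0,\tau)}+\tau^{\frac{1-\kappa}2},
\]
which tends to zero as $\tau\to0$. Consider the ball of radius $r\le1$ around $y_*$ in $\E_\tau\times\F_\tau$. Map $y$ in this ball to the solution of the linear problem with the same initial datum as $y_*$ and right-hand side $-\mathbf B(y,y)-\mathbf Ly-\mathbf R$.

Expanding $\mathbf B$ around $y_*$ and using \eqref{eq:abstract}, we find that the image lies within distance $C(\epsilon(\tau)+r)^2+C\epsilon(\tau)$ of $y_*$. The Lipschitz constant is at most $C(\epsilon(\tau)+r)$. Choosing first $r$ and then $\tau$ small, we obtain a contraction of the ball, and hence a local solution.

\textbf{Step 2.} Uniqueness and stability. Let $y,\tilde y\in\E_\tau\times\F_\tau$ solve the problem for two sets of data $(\Lambda,v_0,\theta_0)$ at distance $\delta$ from each other. The difference $Y=y-\tilde y$ satisfies
\[
Y'+\mathbf AY=-\mathbf B(Y,y)-\mathbf B(\tilde y,Y)-\mathbf LY-(\mathbf L-\tilde{\mathbf L})\tilde y-(\mathbf R-\tilde{\mathbf R}).
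\]
We apply maximal regularity and \eqref{eq:abstract}, and absorb $\int_0^t|Y|_1^2$ by Young's inequality. For $t\le\tau$, this gives
\[
\|Y\|_{\E_t\times\F_t}^2\lesssim\delta^2\big(1+\|\tilde y\|^2_{\E_\tau\times\F_\tau}\big)+\int_0^t\big(1+\{y\}^4+\{\tilde y\}^4\big)|Y|_{\frac12}^2 .
\]
Since $\int_0^\tau\{y\}^4\lesssim\|y\|^4_{\E_\tau\times\F_\tau}$, Gronwall's lemma yields $\|Y\|_{\E_\tau\times\F_\tau}\le C\delta$. Here $C$ depends also on the norms of $y$ and $\tilde y$. In particular, solutions are unique.

\textbf{Step 3.} Global existence. Let $\tau_*\le T$ be the supremum of the times up to which a solution exists. By Proposition \ref{prop:apriori} and \eqref{eq:abstract}, the right-hand side of the equation is square integrable on $(0,\tau_*)$ in the norm $|\cdot|_0$. Hence $y\in\E_{\tau_*}\times\F_{\tau_*}$ and $y(\tau_*)\in\mathcal V\times L^2$. If $\tau_*<T$, Step 1 would extend the solution. So $\tau_*=T$. Proposition \ref{prop:apriori} and Step 2 show that the solution map is bounded and Lipschitz on bounded sets.
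\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and (iii) follow from Proposition \ref{prop:layer}(i) and Theorem \ref{thm:rem}. Adding \eqref{eq:rem} to the equations for $(V,\Theta)$ gives \eqref{eq:PE}. If $B$ is smooth, Proposition \ref{prop:layer}(iii) shows that $(v,\theta)$ is a strong solution if and only if $(v-V,\theta-\Theta)$ belongs to $\E_T\times\F_T$ and solves \eqref{eq:rem}. This proves (i).

The norm of $d^2(V,\Theta)$ in $L^\infty(0,T;L^2)$ is bounded by $C\|\Lambda\|$, and the same holds for differences. This gives the Lipschitz estimate in (ii). Continuity in time is clear for smooth $B$. In general it follows by approximation in $\C^{a'}\times\C^{b'}$, where $a'<a$ and $b'<b$ still satisfy \eqref{eq:ab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stoch}]
Choose $a<H_v$ and $b<H_\theta$ satisfying \eqref{eq:ab}. By Kolmogorov's criterion, the paths are almost surely H\"older continuous on bounded intervals, with exponents larger than $a$ and $b$. Their one-sided mollifications therefore converge in $\C^a\times\C^b$. In particular, $B|_{[0,t]}$ is an $\mathcal F_t$-measurable random variable in the separable closure of the smooth paths. We apply Theorem \ref{thm:main} pathwise for every $T\in\mathbb N$. By (ii) and (iii), $d^2(v,\theta)(t)$ is a continuous function of $(v_0,\theta_0,B|_{[0,t]})$, and so it is $\mathcal F_t$-measurable. The convergence statement follows from (i) and (ii).
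\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

The counterexamples are oscillating Stokes layers whose interaction produces a mean flux of order one.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Step 1.} Oscillating layers. Fix a real function $0\ne\eta\in C_c^\infty(0,T)$, and let $\omega\to\infty$. Put $h_\omega(t)=\omega^{-1}\eta(t)\sin\omega t$, so that $\|h_\omega\|_{C^c}\lesssim\omega^{c-1}$ for $c\in(0,1)$. For $\lambda\in\{0,1\}$, define
\[
\Phi^\lambda_\omega(t,z)=\int_0^tk(\tau,z)e^{-\lambda\tau}\dot h_\omega(t-\tau)\,d\tau .
\]
Then $\K h_\omega=\Phi^0_\omega$ and $\K(h_\omega\cos x_1)=\Phi^1_\omega\cos x_1$, and similarly with $\sin x_1$. Lemma \ref{lem:K} gives
\begin{equation}\label{eq:Phi}
|\Phi^\lambda_\omega|+z|\pz\Phi^\lambda_\omega|\le C_\gamma(\sqrt\omega\,z)^{-\gamma},\qquad0<\gamma<2 .
\end{equation}
The rescaled kernel $\omega^{-1}k(\tau/\omega,y/\sqrt\omega)$ is bounded by, and converges to, the Poisson kernel $k_0(\tau,y)=(4\pi)^{-1/2}y\tau^{-3/2}e^{-y^2/4\tau}$ of the half-line. Moreover, $\int_0^\infty k_0(\tau,y)e^{-i\tau}d\tau=e^{-\mu y}$ with $\mu=e^{i\pi/4}$. By dominated convergence, for each $y>0$,
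\begin{equation}\label{eq:stokes}
\sup_{t\le T}\big|\Phi^\lambda_\omega(t,y/\sqrt\omega)-\phi_\omega(t,y)\big|\to0,\qquad\phi_\omega(t,y):=\eta(t)\operatorname{Re}e^{i\omega t-\mu y}.
\end{equation}
By \eqref{eq:Phi}, these functions of $y$ are dominated by $C\min\{y^{-1/2},y^{-3/2}\}$.

\textbf{Step 2.} The case $a<\frac12$. Take $B^v=\sqrt\omega\,h_\omega\,(1,\cos x_1)$ and $B^\theta=0$. These paths tend to zero in $\C^a\times\C^b$. By uniqueness, the strong solution is $\theta=0$, $v=(Z,q)$. Here $Z=\sqrt\omega\,\Phi^0_\omega$, and $q=q(t,x_1,z)$ solves the linear equation
\[
(\pt-\Delta)q+Z\partial_1q=0
\]
with the same initial and boundary values as $q_0=\sqrt\omega\,\Phi^1_\omega\cos x_1$.

Estimate \eqref{eq:Phi} with $\gamma=\frac54$ shows that $\|dZ\|+\|dq_0\|\to0$, uniformly in time. With $\gamma=\frac12$ and $\gamma=\frac32$, it gives $\|Z\partial_1q_0\|_{3,*}\lesssim1$. By Lemma \ref{lem:G}, $q_1=-\G(Z\partial_1q_0)$ is bounded in $Y^3_0$. The function $q-q_0-q_1$ solves the above equation with zero data and source $-Z\partial_1q_1$, which is bounded in $L^\infty(0,T;H^{-1})$. The energy estimate therefore shows that $q-q_0$ is bounded in $C([0,T];L^2)$.

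We test the equation with $\psi=\sin x_1\sin\pi z$. The boundary term vanishes after integration in $x_1$. By Step 1, uniformly in time,
\begin{align*}
\Big(\frac d{dt}+1+\pi^2\Big)\int_\D q\psi=\int_\D Zq\,\partial_1\psi
&=2\pi^2\omega\int_0^1\Phi^0_\omega\Phi^1_\omega\sin\pi z\,dz+o(1)\\
&=2\pi^3\int_0^\infty y\,\phi_\omega^2\,dy+o(1).
\end{align*}
The last expression converges weakly in $L^2(0,T)$ to $\pi^3\eta^2/2$. Hence $\int_\D q(T)\psi$ has a positive limit. Since $\int_\D q_0\psi=0$, the bounded family $(q-q_0)(T)$ does not tend weakly to zero in $L^2$. As $\|d^2q_0(T)\|\to0$, it follows that $\|d^2q(T)\|\not\to0$.

\textbf{Step 3.} The case $a\ge\frac12$ and $a+b<1$. Fix $c\in(a,1-b)$, and take
\[
B^v=\omega^{1-c}h_\omega\,(\sin x_1,0),\qquad B^\theta=\omega^{c}h_\omega\cos x_1 .
\]
These paths tend to zero in $\C^a\times\C^b$ and are bounded in $\C^c\times\C^{1-c}$. Put $\alpha=2-2c\in(0,1)$ and $\beta=2c\in(1,2)$, so that $\alpha+\beta=2$. By \eqref{eq:Phi} and Lemma \ref{lem:Pi},
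\[
\|Z_0\|_{Y^6_\gamma}\lesssim\omega^{\frac{\alpha-\gamma}2}\quad(0<\gamma<1),\qquad
\|\Theta_0\|_{Y^6_{\gamma'}}\lesssim\omega^{\frac{\beta-\gamma'}2}\quad(0<\gamma'<2).
\]
Take $\gamma>\alpha$ and $\gamma'>\beta$, and follow the proof of Proposition \ref{prop:layer}. We find that $Z_1$, $Z_2$ and $V-\K B^v$ tend to zero in $Y^4_0$, and that $w(V)\to0$ uniformly. Moreover, by \eqref{eq:prod},
\[
\|N(Z_0,\Theta_0)(t,\cdot,z)\|_{H^3}\lesssim\omega\min\big\{(\sqrt\omega\,d)^{-1},(\sqrt\omega\,d)^{-\frac52}\big\}.
\]
Thus $\|N(V,\Theta_0)\|_{3,*}\lesssim1$, and $\Theta_1$ is bounded in $Y^3_0$ by the first inequality in \eqref{eq:Theta1}. The $(\alpha,\beta)$-layers are therefore bounded. By Theorem \ref{thm:rem}, $(u,\zeta)$ is bounded in $\E_T\times\F_T$. In particular, $\theta-\Theta_0$ is bounded in $C([0,T];L^2)$.

Suppose that $d^2\theta\to0$ in $C([0,T];L^2)$. We test the temperature equation with $\psi=\sin\pi z$. Since $B^\theta$ has zero horizontal mean,
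\begin{equation}\label{eq:flux}
\int_\D\theta(T)\psi=\int_0^Te^{-\pi^2(T-t)}\int_\D w(v)\,\theta\,\psi'\,dt .
\end{equation}
We have $\int_\D\Theta_0\psi=0$ and $d^2\Theta_0\to0$, and so $(\theta-\Theta_0)(T)\rightharpoonup0$ in $L^2$. Hence the left-hand side tends to zero. On the right-hand side, write
\[
w(v)\theta=w(u)\theta+w(V)(\theta-\Theta_0)+w(V-\K B^v)\Theta_0+w(\K B^v)\Theta_0 .
\]
The first three terms tend to zero in $L^1((0,T)\times\D)$. For the first, $\|d^{-2}w(u)\|\lesssim\|u\|_{H^2}$ by \eqref{eq:H1}--\eqref{eq:w}. For the second, $w(V)\to0$ uniformly. The third is bounded by $o(1)z^{1-\beta}$. For the last term, Step 1 gives, uniformly in time,
\begin{align*}
\int_\D w(\K B^v)\Theta_0\psi'&=-2\pi^2\omega\int_0^1\Big(\int_0^z\Phi^1_\omega\Big)\Phi^1_\omega\,\psi'\,dz\\
&=-\pi^3\Big(\int_0^\infty\phi_\omega\,dy\Big)^2+o(1)=-\pi^3\eta^2\cos^2\big(\omega t-\tfrac\pi4\big)+o(1).
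\end{align*}
The right-hand side of \eqref{eq:flux} therefore tends to $-\frac{\pi^3}2\int_0^Te^{-\pi^2(T-t)}\eta^2\,dt<0$. This contradiction completes the proof.
\end{proof}

\end{document}
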